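\documentclass[11pt, a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dist}{\mathrm{d}}

\begin{document}

\title{A short proof of the Koml\'os--Major--Tusn\'ady approximation for random iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuny, Dedecker and Merlev\`ede \cite{CDM} proved that the partial sums of a function of stationary random iterates stay almost surely within $o(n^{1/p})$, $p>2$, of a Gaussian random walk, under a coupling condition in either $\LL^\infty$ or $\LL^1$. We deduce both of their theorems, under the original hypotheses, from one criterion with a short proof. The main point is that the variances of the Gaussian approximations built at successive dyadic scales automatically converge at the required speed. No covariance series has to be estimated, and the degenerate case needs no separate treatment. Apart from textbook facts, the proof uses only Sakhanenko's inequality for independent random variables.
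\end{abstract}

\section{Introduction}

This paper gives a short proof of two strong approximation theorems of Cuny-Dedecker-Merlev\`ede \cite{CDM} for Markov chains driven by independent innovations. We begin with the example from which these theorems arose.

Take iid matrices $(\varepsilon_n)_{n\geq1}$ in $GL_d(\R)$, $d\geq 2$, whose law is strongly irreducible and proximal, and suppose that for some $p>2$,
\begin{equation}\label{momentmu}
\log\max\big(\|\varepsilon_1\|,\|\varepsilon_1^{-1}\|\big)\in\LL^p\, .
\end{equation}
For a unit vector $x$, the quantity $\log\|\varepsilon_n\cdots\varepsilon_1x\|$ is an additive functional of a Markov chain on the projective space. If its increments were iid, the results of Koml\'os-Major-Tusn\'ady \cite{KMT} and Major \cite{Ma76} would approximate it by a Gaussian random walk with error $o(n^{1/p})$. Martingale methods give this rate up to logarithmic factors when $p\leq4$ (Cuny-Dedecker-Jan \cite{CDJ}), and stop at $n^{1/4}$.

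Berkes-Liu-Wu \cite{BLW} reached $o(n^{1/p})$ for all $p>2$ for functions of an iid sequence, under a condition on the functional dependence measure $\delta_{j,p}$ in $\LL^p$. Their method was adapted in \cite{CDM} to coupling coefficients involving only first moments, which settled the example above. It was carried further in \cite{CDM2,CDKM,CDM3}. Recently Li-Wu \cite{LW} used a recursive Gaussian transport to treat vector-valued sequences with $\sum_j |j|^{1/2-1/p}\delta_{j,p}<\infty$. This is a condition of another kind: even for a bounded observable, interpolation from an $\LL^1$ coefficient of order $j^{1-p}$ gives only $\delta_{j,p}=O(j^{-1+1/p})$.

The proof in \cite{CDM} starts from a proposition with five hypotheses, extracted from the proof in \cite{BLW}. Its longest part shows that the asymptotic variance of a truncated, finitely dependent approximation converges quickly to the true one, $\sigma^2$. It also needs the moment inequalities of \cite{PUW} and \cite{DP}, and each theorem requires a second argument, based on martingale approximation, when $\sigma^2=0$. We make three changes.

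\begin{enumerate}
\item \emph{The variances are never computed.} The Gaussian walks built at the scales $2^k$ and $2^{k+1}$ both approximate a sum of $2^k$ consecutive terms. Comparing first absolute moments shows that their variances are close. This gives a limit, possibly zero, together with the speed of convergence that is needed.
\item \emph{We truncate and project whole block sums.} The block length is then simply a power of the scale in both theorems, and the criterion involves only the original sequence.
\item \emph{One moment inequality serves for both theorems.} It is Rosenthal's inequality for martingales, applied along arithmetic progressions.
\end{enumerate}

We do not know of an earlier use of the first observation in this context. Several other ideas are borrowed. Conditioning on every third block, regrouping the boundary terms and applying Sakhanenko's inequality twice is the idea of \cite{BLW} (see also \cite{KW}). Lemma \ref{twoblock} is a short form of it, proved in full and without a time change. Truncated power moments come from \cite{Sa06}, and truncated sums over blocks also appear in \cite{LW}. The telescoping sums of Sections \ref{proof1} and \ref{proof2} are in the spirit of \cite{McL,PUW} and of \cite{LXW} respectively. The joint choice of a truncation level and a lag in Section \ref{proof2} is essentially that of \cite{CDM}, and goes back to Rio \cite{Ri00}.

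\smallskip

Throughout, $a\ll b$ means that $a\leq Cb$. The constant $C$ may depend on the model and on the fixed exponents, but not on the running indices or variables.

\section{Main results}

Let $(\varepsilon_i)_{i\geq1}$ be iid with values in a measurable space $G$. Let $W_0$ be independent of this sequence, with values in a measurable space $X$. Given measurable maps $F:G\times X\to X$ and $h:G\times X\to\R$, set
\[
W_n=F(\varepsilon_n,W_{n-1})\, ,\qquad X_n=h(\varepsilon_n,W_{n-1})\, ,\qquad n\geq1\, .
\]
We always suppose that the law $\nu$ of $W_0$ is invariant for the chain and that $X_1$ is integrable. We write
\[
S_n=\sum_{i=1}^n\big(X_i-\E X_1\big)
\]
for the \emph{centered} sums. Let $\G_i=\sigma(W_0,\varepsilon_1,\dots,\varepsilon_i)$ for $i\geq0$, and let $\G_i$ be trivial for $i<0$.

Let $W_0^*$ have law $\nu$ and be independent of $(W_0,(\varepsilon_i)_{i\geq1})$. Running the recursion from $W_0^*$ with the same innovations produces a sequence $(X_n^*)_{n\geq1}$. The first theorem uses the coefficients
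\[
\delta_\infty(n)=\big\|\E\big(|X_n-X_n^*|\,\big|\,W_0,W_0^*\big)\big\|_\infty\, .
\]

\begin{Theorem}[{\cite[Theorem 1]{CDM}}]\label{thm1}
Let $p>2$ and $X_1\in\LL^p$. Suppose that there are $c>0$ and $q>(p-1)/2$ such that, for all $n\geq1$,
\begin{equation}\label{condinfty}
\delta_\infty(n)\leq cn^{-q}\qquad\text{and}\qquad \E(X_n^2\,|\,\G_{n-1})\leq c\quad\text{a.s.}
\end{equation}
Then $n^{-1}\E(S_n^2)$ has a finite limit $\sigma^2$, and an extension of the probability space carries iid random variables $(N_i)_{i\geq1}$ with law $\mathcal N(0,\sigma^2)$ for which
\begin{equation}\label{SA}
S_n-\sum_{i=1}^nN_i=o(n^{1/p})\quad\text{a.s.}
\end{equation}
\end{Theorem}

The second theorem uses the non-increasing sequence
\[
\delta(1)=\E|X_1|\, ,\qquad \delta(n)=\frac12\sup_{i\geq n-1}\|X_i-X_i^*\|_1\quad\text{for } n\geq2\, .
\]
Let $Q$ be the generalized inverse of $t\mapsto\p(|X_1|>t)$, and let $H(x)=\int_0^xQ(t)\,dt$ for $x\in[0,1]$.

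\begin{Theorem}[{\cite[Theorem 2]{CDM}}]\label{thm2}
Let $p>2$ and $X_1\in\LL^p$. The conclusions of Theorem \ref{thm1} also hold if
\begin{equation}\label{condL1}
\sum_{n\geq1}n^{p-2}\int_0^{\delta(n)}Q^{p-1}\circ H^{-1}(u)\,du<\infty\, .
\end{equation}
\end{Theorem}

\begin{remark}
The proof shows that the first condition in \eqref{condinfty} can be weakened. It is enough that $\delta_\infty(n)\ll n^{-a}$ for some $a>1/2$ and $\delta(n)\ll n^{-q}$ for some $q>(p-1)/2$.
\end{remark}

\section{Applications}

Since the hypotheses are unchanged, so are the applications given in \cite{CDM}. We recall two of them. Neither is used in the proofs.

\subsection{Left random walk on $GL_d(\R)$}

In the example of the introduction, $X$ is the projective space and $F$ is the action of $GL_d(\R)$ on it. The observable is $h(a,\bar x)=\log\|ax\|$, where $\bar x$ is the direction of the unit vector $x$. Let $(X_{n,x})_{n\geq1}$ be the sequence started from $\bar x$, and put $\eta_n=\sup_{x,y}\E|X_{n,x}-X_{n,y}|$.

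Conditioning on $\varepsilon_1$ shows that $(\eta_n)$ is non-increasing, and $\sum_nn^{p-2}\eta_n<\infty$ by \cite[Proposition 3]{CDJ}. Hence $\delta_\infty(n)\leq\eta_n\ll n^{1-p}$. The other hypotheses of Theorem \ref{thm1} follow from \eqref{momentmu}. Since moreover $\sum_n\E|X_{n,x}-X_n|<\infty$, we get, for each unit vector $x$,
\[
\log\|\varepsilon_n\cdots\varepsilon_1x\|-n\E X_1-\sum_{i=1}^nN_i=o(n^{1/p})\quad\text{a.s.}
\]

\subsection{Ergodic Markov chains}

Suppose that $X$ is Polish and $|h|\leq1$, and let $T^*$ be the first time at which the chains started from $W_0$ and $W_0^*$ coincide. Then $Q\leq1$ and $\delta(n)\leq\p(T^*\geq n-1)$. So Theorem \ref{thm2} applies as soon as $T^*\in\LL^{p-1}$. The sharpness of this condition is discussed in \cite[Section 3.3]{CDM}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Both theorems follow from Proposition \ref{criterion} below. The classical results that we quote are stated in the Appendix, where Lemmas \ref{twoblock} and \ref{gap} are also proved.

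\medskip

\noindent{\it A preliminary result.} Set
\[
M_m=\max_{1\leq i\leq m}|S_i|\, ,\qquad \lambda_k=2^{k/p}\, ,\qquad \psi_r(x)=\min(x,x^r)\quad\text{for }x\geq0\, .
\]

\begin{Proposition}\label{criterion}
Let $p>2$. Suppose that
\begin{equation}\label{A}
\delta(n)\ll n^{-q}\quad\text{for some } q>(p-1)/2\, ,
\end{equation}
and that for every $r>p$ there is a summable non-negative sequence $(b_k)_{k\geq0}$ such that
\begin{equation}\label{B}
\E\,\psi_r(M_m/\lambda_k)\ll(\sqrt m/\lambda_k)^r+m2^{-k}b_k\qquad\text{for all } m\geq1,\ k\geq0\, .
\end{equation}
Then the conclusions of Theorem \ref{thm1} hold.
\end{Proposition}

\noindent{\it Some preliminary considerations.} Once $r>2$ is fixed, we write $\psi$ for $\psi_r$. This function is increasing and $\psi(2x)\leq2^r\psi(x)$. Therefore
\begin{equation}\label{sum}
\psi(x+y)\leq2^r\big(\psi(x)+\psi(y)\big)\leq2^r(x^r+y)\, ,
\end{equation}
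so that each error term may be estimated in $\LL^r$ or in $\LL^1$, as we please. For the truncation $\varphi_\lambda(x)=\max(-\lambda,\min(x,\lambda))$ at a level $\lambda>0$, we have the identity
\begin{equation}\label{trunc}
\psi(|x|/\lambda)=\lambda^{-r}|\varphi_\lambda(x)|^r+\lambda^{-1}|x-\varphi_\lambda(x)|\, .
\end{equation}

By stationarity we mean that the law of $(W_i,\varepsilon_{i+1},\varepsilon_{i+2},\dots)$ does not depend on $i$. Let $Y$ be an integrable function of $(W_0,\varepsilon_1,\dots,\varepsilon_n)$, and let $Y^*$ be the same function of $(W_0^*,\varepsilon_1,\dots,\varepsilon_n)$. Then $\E(Y|\varepsilon_1,\dots,\varepsilon_n)=\E(Y^*|\G_n)$, and hence
\begin{equation}\label{coupling}
\|Y-\E(Y|\varepsilon_1,\dots,\varepsilon_n)\|_1\leq\|Y-Y^*\|_1\, .
\end{equation}
We shall combine \eqref{coupling} with two facts: $\varphi_\lambda$ is $1$-Lipschitz, and $\|X_i-X_i^*\|_1\leq2\delta(n)$ for $i\geq n\geq1$.

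\subsection{Proof of Proposition \ref{criterion}}

We first build a Gaussian approximation on a finite interval, without identifying its variance.

\begin{Lemma}\label{onescale}
Let $r>2$, $\lambda>0$ and $1\leq m\leq n$. Let $V$ be uniform on $[0,1]$ and independent of $\G_n$. There exist a number $\tau\geq0$ and a measurable map $\Phi$ such that $(g_1,\dots,g_n)=\Phi(\varepsilon_1,\dots,\varepsilon_n,V)$ is a standard Gaussian vector and, with $\Gamma_i=g_1+\dots+g_i$,
\begin{equation}\label{onescalebound}
\E\,\psi\Big(\lambda^{-1}\max_{i\leq n}|S_i-\tau\Gamma_i|\Big)\ll\frac nm\,\E\,\psi(M_m/\lambda)+\frac{n\,\delta(m)}{\lambda}\, .
\end{equation}
The implied constant depends only on $r$.
\end{Lemma}

\noindent{\bf Proof.} Put $\beta=\E\,\psi(M_m/\lambda)$. For $j\geq0$, let $\xi_j=(\varepsilon_{jm+1},\dots,\varepsilon_{(j+1)m})$ and $U_j=S_{(j+1)m}-S_{jm}$. For $j\geq1$, let
\[
Z_j=\E\big(\varphi_\lambda(U_j)\,\big|\,\xi_{j-1},\xi_j\big)-\E\,\varphi_\lambda(U_j)\, .
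\]
By stationarity, $Z_j=f(\xi_{j-1},\xi_j)$ for a single bounded function $f$. Since $\E U_j=0$, \eqref{trunc} and \eqref{coupling} give
\begin{equation}\label{Z}
\|Z_j\|_r^r\leq2^r\lambda^r\beta\, ,\qquad \|U_j-Z_j\|_1\leq2\lambda\beta+2m\,\delta(m)\, .
\end{equation}

Let $t_l=(3l+1)m$, and let $J\geq0$ be the largest integer with $t_J\leq n$. Thus $3J\leq n/m$. The vector $T=(Z_{3l-2}+Z_{3l-1}+Z_{3l})_{1\leq l\leq J}$ is a function of $\varepsilon_1,\dots,\varepsilon_n$. Lemma \ref{twoblock} couples it with iid $\mathcal N(0,s^2)$ variables, where $s^r\ll\lambda^r\beta$.

Set $\tau=s/\sqrt{3m}$. By the transfer principle of Section \ref{classical}, these Gaussian variables can be written as $\tau(\Gamma_{t_l}-\Gamma_{t_{l-1}})$ for a standard Gaussian vector $(g_1,\dots,g_n)$. By the same principle, this vector can be realized as a function of $(T,V)$. (If $J=0$, take any standard Gaussian vector that is a function of $V$.) This defines $\Phi$, and the bound of Lemma \ref{twoblock} gives
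\[
\E\max_{0\leq l\leq J}\Big|\sum_{j=1}^{3l}Z_j-\tau(\Gamma_{t_l}-\Gamma_m)\Big|^r\ll J\lambda^r\beta\, .
\]
Write $D_i=S_i-\tau\Gamma_i$, and note that $S_{t_l}-S_m=\sum_{j=1}^{3l}U_j$. The last display, \eqref{Z} and \eqref{sum} yield
\begin{equation}\label{grid}
\E\,\psi\Big(\lambda^{-1}\max_{0\leq l\leq J}|D_{t_l}-D_m|\Big)\ll\frac nm\,\beta+\frac{n\,\delta(m)}{\lambda}\, .
\end{equation}

It remains to fill in the times between the $t_l$. Let $\omega$ be the maximum of $|D_i-D_{jm}|$ over $j\geq0$ and $jm<i\leq\min((j+1)m,n)$. Then
\[
\max_{i\leq n}|D_i|\leq\max_{0\leq l\leq J}|D_{t_l}-D_m|+4\omega\, .
\]
At most $2n/m$ values of $j$ occur, and $\E\max_{i\leq m}|\tau\Gamma_i|^r\ll s^r\ll\lambda^r\beta$ by Doob's inequality. Bounding the maximum over $j$ by a sum, we get $\E\,\psi(\omega/\lambda)\ll n\beta/m$. With \eqref{grid} and \eqref{sum}, this proves the lemma. \hfill$\square$

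\medskip

We now prove the proposition in three steps.

\medskip

\noindent{\it Step 1. Construction of the Gaussian sequence.} Fix $\theta$ and $r$ with
\[
\frac{p-1}{q}<\theta<2\, ,\qquad r>\frac{2p}{2-\theta}\, .
\]
For $k\geq0$, apply Lemma \ref{onescale} with $n=2^k$, $\lambda=\lambda_k$ and $m=\lceil\lambda_k^\theta\rceil\leq2^k$. Call $\sigma_k$ and $\Phi_k$ the resulting number and map. By \eqref{A} and \eqref{B}, the right-hand side of \eqref{onescalebound} is at most a constant times
\[
\lambda_k^{\,p-r(2-\theta)/2}+b_k+\lambda_k^{\,p-1-\theta q}\, .
\]
This is summable in $k$, because both exponents are negative.

Adjoin to the probability space iid uniform variables $(V_k)_{k\geq0}$, independent of everything else. On $I_k=\{2^k,\dots,2^{k+1}-1\}$, define $(g_i)_{i\in I_k}=\Phi_k((\varepsilon_i)_{i\in I_k},V_k)$. The $I_k$ are disjoint, so $(g_i)_{i\geq1}$ is an iid standard Gaussian sequence. By stationarity, the errors
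\[
\Delta_k=\max_{l\in I_k}\Big|\sum_{i=2^k}^l(X_i-\E X_1-\sigma_kg_i)\Big|
\]
satisfy
\begin{equation}\label{summable}
\sum_{k\geq0}\E\,\psi(\Delta_k/\lambda_k)<\infty\, .
\end{equation}
In particular, $\Delta_k=o(\lambda_k)$ almost surely.

\medskip

\noindent{\it Step 2. The numbers $\sigma_k$ converge fast enough.} Let $e_k=\E\Delta_k/\lambda_k$. Since $x\leq\psi(x)+\psi(x)^{1/r}$, Jensen's inequality and \eqref{summable} show that $(e_k)\in\ell^r$.

Compare the $\LL^1$ norms of the sums of $X_i-\E X_1$ and of $\sigma_kg_i$ over the first $l$ indices of $I_k$. The triangle inequality gives
\[
\big|\,\E|S_l|-\sigma_k\sqrt l\;\E|g_1|\,\big|\leq\lambda_ke_k\, ,\qquad 1\leq l\leq2^k\, .
\]
Use this for $k$ and for $k+1$, with the same value $l=2^k$, and subtract. With $\rho=2^{1/p-1/2}<1$, we obtain
\[
|\sigma_{k+1}-\sigma_k|\ll\rho^k(e_k+e_{k+1})\, .
\]
Hence $\sigma_k$ tends to some $\sigma\geq0$, and $\rho^{-k}|\sigma-\sigma_k|\ll\sum_{j\geq0}\rho^je_{k+j}$. As a sequence in $k$, the right-hand side belongs to $\ell^r$ by Minkowski's inequality.

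The cost of replacing $\sigma_k$ by $\sigma$ on $I_k$ is $\Delta_k'=|\sigma-\sigma_k|\max_{l\in I_k}|\sum_{i=2^k}^lg_i|$. By Doob's inequality,
\[
\sum_{k\geq0}\E\big((\Delta_k'/\lambda_k)^r\big)\ll\sum_{k\geq0}\big(\rho^{-k}|\sigma-\sigma_k|\big)^r<\infty\, ,
\]
so that $\Delta_k'=o(\lambda_k)$ almost surely. Put $N_i=\sigma g_i$. Since $\lambda_k$ grows geometrically,
\[
\max_{n\in I_k}\Big|S_n-\sum_{i=1}^nN_i\Big|\leq\sum_{j=0}^k(\Delta_j+\Delta_j')=o(\lambda_k)\quad\text{a.s.},
\]
which is \eqref{SA}.

\medskip

\noindent{\it Step 3. Identification of $\sigma^2$.} By \eqref{SA}, $S_n/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. Given $n\geq1$ and $t\geq1$, choose $k$ with $\lambda_k\leq t\sqrt n<\lambda_{k+1}$. Then \eqref{B} gives
\[
\p(|S_n|>t\sqrt n)\leq\E\,\psi(M_n/\lambda_k)\ll t^{-r}+n(t\sqrt n)^{-p}\ll t^{-p}\, .
\]
Since $p>2$, the sequence $(S_n^2/n)$ is uniformly integrable, and so $n^{-1}\E(S_n^2)\to\sigma^2$. \hfill$\square$

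\subsection{Proof of Theorem \ref{thm1}}\label{proof1}

Condition \eqref{A} holds because $\|X_n-X_n^*\|_1\leq\delta_\infty(n)$. To check \eqref{B}, fix $r>p$, $m$ and $k$. Write $\lambda=\lambda_k$, $\E_i=\E(\,\cdot\,|\G_i)$ and $Y_i=\varphi_\lambda(X_i)-\E\,\varphi_\lambda(X_i)$.

As $X_n^*$ is independent of $W_0$, we have $\E_0Y_n=\E_0(\varphi_\lambda(X_n)-\varphi_\lambda(X_n^*))$, which is bounded by $\delta_\infty(n)$. By the Markov property and stationarity,
\begin{equation}\label{proj}
\|\E_{i-n}Y_i\|_\infty\leq cn^{-q}\, ,\qquad i,n\geq1\, ,
\end{equation}
the left-hand side being zero when $n>i$. Choose $J$ with $m<2^J\leq2m$. For $1\leq i\leq m$, we then have $Y_i=\sum_{j=0}^JD_{j,i}$, where
\[
D_{0,i}=Y_i-\E_{i-1}Y_i\, ,\qquad D_{j,i}=\E_{i-2^{j-1}}Y_i-\E_{i-2^j}Y_i\quad\text{for } j\geq1\, .
\]

Apply Lemma \ref{gap} to $(D_{j,i})_i$ with the lag $L=2^j$. For $j=0$, \eqref{condinfty} and \eqref{trunc} give
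\[
\E_{i-1}(D_{0,i}^2)\leq c\, ,\qquad \E|D_{0,i}|^r\leq2^r\lambda^r\,\E\,\psi(|X_1|/\lambda)\, .
\]
For $j\geq1$, we have $|D_{j,i}|\ll2^{-jq}$ by \eqref{proj}. Also $(mL^{r-1})^{1/r}\ll\sqrt{mL}$, because $L\leq2m$. Level $j$ therefore contributes at most a constant times $\sqrt m\,2^{j(1/2-q)}$, which is summable in $j$ since $q>1/2$. Altogether,
\[
\E\max_{l\leq m}\Big|\sum_{i=1}^lY_i\Big|^r\ll m^{r/2}+m\lambda^r\,\E\,\psi(|X_1|/\lambda)\, .
\]

By \eqref{trunc}, $\|X_i-\E X_1-Y_i\|_1\leq2\lambda\,\E\,\psi(|X_1|/\lambda)$. So \eqref{sum} gives \eqref{B} with $b_k=2^k\,\E\,\psi(|X_1|/\lambda_k)$. This sequence is summable, because $X_1\in\LL^p$ and, for $x\geq0$,
\[
\sum_{k\geq0}2^k\psi(x/\lambda_k)=x\sum_{\lambda_k\leq x}\lambda_k^{p-1}+x^r\sum_{\lambda_k>x}\lambda_k^{p-r}\ll x^p\, .
\]
Proposition \ref{criterion} now applies. \hfill$\square$

\subsection{Proof of Theorem \ref{thm2}}\label{proof2}

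We may suppose that $\bar u=\E|X_1|>0$. To each accuracy $u>0$ we attach a truncation level and a lag,
\[
K(u)=\begin{cases}Q(H^{-1}(u))&\text{if } u<\bar u\, ,\\ 0&\text{if } u\geq\bar u\, ,\end{cases}
\qquad\quad L(u)=\inf\{n\geq1:\delta(n)\leq u\}\, .
\]
Both are non-increasing in $u$. Moreover,
\begin{equation}\label{level}
\E\big(|X_1|-K(u)\big)_+=\int_0^1\big(Q(t)-K(u)\big)_+\,dt\leq u\, ,
\end{equation}
since for $u<\bar u$ the integrand is at most $Q(t)\mathbf 1_{t<H^{-1}(u)}$.

In particular $K(\bar u/2)>0$. The integral in \eqref{condL1} is at least $K(\bar u/2)^{p-1}\delta(n)/2$, so $\sum_nn^{p-2}\delta(n)<\infty$. As $\delta$ is non-increasing, $\delta(n)\ll n^{1-p}$. This proves \eqref{A}, and shows that $L(u)$ is finite.

We turn to \eqref{B}. For $u<\bar u$ we have $L(u)\geq2$, and hence
\[
L(u)^{p-1}\ll\sum_{1\leq n<L(u)}n^{p-2}=\sum_{n\geq1}n^{p-2}\,\mathbf 1_{u<\delta(n)}\, .
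\]
By \eqref{condL1}, the non-increasing function $R=KL$ thus satisfies $\int_0^\infty R(u)^{p-1}du<\infty$. For $k\geq0$, set
\[
u_k=\mathrm{Leb}\{u>0:R(u)>\lambda_k\}+2^{-k}\bar u\, ,\qquad K_k=K(u_k)\, ,\qquad L_k=L(u_k)\, .
\]
Then $(u_k)$ decreases, $(K_k)$ and $(L_k)$ are non-decreasing, and $K_0=0$. The monotonicity of $R$ and Fubini's theorem give, respectively,
\begin{equation}\label{choice}
K_kL_k\leq\lambda_k\qquad\text{and}\qquad\sum_{k\geq0}\lambda_k^{p-1}u_k\ll\int_0^\infty R(u)^{p-1}du+\sum_{k\geq0}\lambda_k^{-1}<\infty\, .
\end{equation}
Hence the sequence $a_j=\lambda_j^{p-1}u_{j-1}$, $j\geq1$, is summable.

Fix $r>p$, $m$ and $k$. By stationarity, we may estimate $M_m$ using the indices $L_k<i\leq L_k+m$. For these indices and $0\leq j\leq k$, let
\[
Y_{j,i}=\E\big(\varphi_{K_j}(X_i)\,\big|\,\varepsilon_{i-L_j+1},\dots,\varepsilon_i\big)-\E\,\varphi_{K_j}(X_i)\, .
\]
Then $|Y_{j,i}|\leq2K_j$, so $Y_{0,i}=0$. By \eqref{level} and \eqref{coupling},
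\begin{equation}\label{approx}
\|X_i-\E X_1-Y_{j,i}\|_1\leq2u_j+2\delta(L_j)\leq4u_j\, .
\end{equation}

Write $Y_{k,i}=\sum_{j=1}^kD_{j,i}$, where $D_{j,i}=Y_{j,i}-Y_{j-1,i}$. The variable $D_{j,i}$ is centered, $\G_i$-measurable and independent of $\G_{i-L_j}$. It satisfies $|D_{j,i}|\leq4K_j$ and $\|D_{j,i}\|_1\leq8u_{j-1}$. By \eqref{choice}, for $t\in\{2,r\}$,
\[
L_j^{t-1}\,\E|D_{j,i}|^t\ll(K_jL_j)^{t-1}u_{j-1}\leq\lambda_j^{t-p}a_j\, .
\]
Applying Lemma \ref{gap} with the lag $L_j$ and summing over $j$, we get
\[
\Big\|\max_{l\leq m}\Big|\sum_{i=L_k+1}^{L_k+l}Y_{k,i}\Big|\Big\|_r
\ll\sum_{j=1}^k\Big((m\lambda_j^{2-p}a_j)^{1/2}+(m\lambda_j^{r-p}a_j)^{1/r}\Big)
\ll\sqrt m+(m\lambda_k^{r-p})^{1/r}w_k\, ,
\]
where $w_k=\sum_{j=1}^k2^{-(k-j)(1/p-1/r)}a_j^{1/r}$. The sequence $(w_k)$ is the convolution of a summable sequence with an element of $\ell^r$, so it belongs to $\ell^r$. Finally, \eqref{sum} and \eqref{approx} yield
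\[
\E\,\psi(M_m/\lambda_k)\ll(\sqrt m/\lambda_k)^r+m2^{-k}\big(w_k^r+\lambda_k^{p-1}u_k\big)\, .
\]
In view of \eqref{choice}, this is \eqref{B}, and Proposition \ref{criterion} applies. \hfill$\square$

\section{Appendix}

In this section $r>2$, and all constants depend only on $r$.

\subsection{Classical results used in the proofs}\label{classical}

For random vectors $Y,Y'$ in $\R^J$ with moments of order $r$, let
\[
\dist(Y,Y')=\inf\Big\|\max_{l\leq J}\Big|\sum_{j=1}^l(Y_j-Y_j')\Big|\Big\|_r\, ,
\]
where the infimum runs over all couplings of their laws. This is the Wasserstein distance of order $r$ for a norm on $\R^J$. The infimum is attained, and $\dist$ satisfies the triangle inequality. Moreover $\dist^r$ is convex: for probability kernels $\mu_z,\mu'_z$ and a probability measure $P$,
\[
\dist^r\Big(\int\mu_z\,P(dz),\int\mu'_z\,P(dz)\Big)\leq\int\dist^r(\mu_z,\mu'_z)\,P(dz)\, .
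\]
See \cite[Theorems 4.1 and 4.8, and Chapter 6]{Vi}.

\medskip

\noindent{\it Transfer principle} (\cite[Theorem 6.10]{Ka}). Let $(A,B)$ be a pair of random vectors. There is a measurable map $\phi$ such that $(A',\phi(A',V))$ has the law of $(A,B)$ whenever $A'$ has the law of $A$ and $V$ is uniform on $[0,1]$ and independent of $A'$.

\medskip

\noindent{\it Sakhanenko's inequality} (\cite{Sa85}; see also the survey \cite{Za}). Let $Y_1,\dots,Y_J$ be independent real random variables in $\LL^r$. Let $Y_1',\dots,Y_J'$ be independent Gaussian variables with the same means and variances. Then
\begin{equation}\label{sakh}
\dist^r(Y,Y')\ll\sum_{j=1}^J\E|Y_j-\E Y_j|^r\ll\sum_{j=1}^J\E|Y_j|^r\, .
\end{equation}

\noindent{\it Rosenthal's inequality for martingales} (\cite[Theorem 21.1]{Bu}). If $(d_i)$ are martingale differences for a filtration $(\F_i)$, then
\begin{equation}\label{rosenthal}
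\E\max_{l\leq m}\Big|\sum_{i=1}^ld_i\Big|^r\ll\E\bigg[\Big(\sum_{i=1}^m\E(d_i^2|\F_{i-1})\Big)^{r/2}\bigg]+\sum_{i=1}^m\E|d_i|^r\, .
\end{equation}

\subsection{Some technical results}

\begin{Lemma}\label{twoblock}
Let $(\xi_j)_{j\geq0}$ be iid with values in a measurable space. Let $f$ be bounded and measurable, and suppose that the variables $Z_j=f(\xi_{j-1},\xi_j)$ are centered. Put $T_j=Z_{3j-2}+Z_{3j-1}+Z_{3j}$. There is a number $s$ with $0\leq s\ll\|Z_1\|_r$ such that, for all $J\geq1$,
\[
\dist^r\big((T_j)_{1\leq j\leq J},\,\mathcal N(0,s^2)^{\otimes J}\big)\ll J\,\|Z_1\|_r^r\, .
\]
\end{Lemma}

\noindent{\bf Proof.} Let $f_1(x)=\E f(x,\xi_1)$ and $f_2(y)=\E f(\xi_1,y)$. Conditionally on $(\xi_{3j})_{j\geq0}$, the $T_j$ are independent. When $\xi_{3j-3}=x$ and $\xi_{3j}=y$, the conditional law of $T_j$ is that of $P_x+P'_y$, where
\[
P_x=f(x,\xi_1)+f_1(\xi_1)\, ,\qquad P'_y=f(\xi_1,\xi_2)-f_1(\xi_1)+f(\xi_2,y)\, .
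\]
Here $P_x$ is a function of $\xi_1$ with mean $f_1(x)$, while $\E(P'_y|\xi_1)=f_2(y)$ is constant. So $P_x$ and $P'_y$ are uncorrelated. Call $v_1(x)$ and $v_2(y)$ their standard deviations.

Take iid standard Gaussian variables $\zeta_j,\zeta_j'$, $j\geq0$, independent of $(\xi_j)$, and set
\[
A_j=f_1(\xi_{3j})+v_1(\xi_{3j})\,\zeta_j\, ,\qquad B_j=f_2(\xi_{3j})+v_2(\xi_{3j})\,\zeta_j'\, .
\]
The pairs $(A_j,B_j)$ are iid and centered, and $\|A_0\|_r+\|B_0\|_r\ll\|Z_1\|_r$ by Jensen's inequality. Let $s=\|A_0+B_0\|_2$. We pass from one law to the other in three moves,
\[
(T_j)_{1\leq j\leq J}\ \longrightarrow\ (A_{j-1}+B_j)_{1\leq j\leq J}\ \longrightarrow\ (A_j+B_j)_{1\leq j\leq J}\ \longrightarrow\ \mathcal N(0,s^2)^{\otimes J}\, ,
\]
and check that $\dist^r\ll J\|Z_1\|_r^r$ for each of them.

For the first move, condition on $(\xi_{3j})_{j\geq0}$. The variables $A_{j-1}+B_j$ are then independent and Gaussian, with the same means and variances as the $T_j$. Apply \eqref{sakh} to the conditional laws and integrate, using the convexity of $\dist^r$.

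For the second move, the partial sums up to $l$ differ by $A_0-A_l$, and $\E\max_{l\leq J}|A_0-A_l|^r\leq2^rJ\,\E|A_0|^r$.

For the third move, apply \eqref{sakh} to the iid variables $A_j+B_j$. The triangle inequality ends the proof. \hfill$\square$

\begin{Lemma}\label{gap}
Let $L\geq1$ be an integer, and let $D_1,\dots,D_m$ be adapted to a filtration $(\F_i)_{i\in\mathbb Z}$. Suppose that, for some constants $\alpha,\gamma$ and all $i$,
\[
\E(D_i|\F_{i-L})=0\, ,\qquad\E(D_i^2|\F_{i-L})\leq\alpha\, ,\qquad\E|D_i|^r\leq\gamma\, .
\]
Then
\[
\Big\|\max_{l\leq m}\Big|\sum_{i=1}^lD_i\Big|\Big\|_r\ll(mL\alpha)^{1/2}+(mL^{r-1}\gamma)^{1/r}\, .
\]
\end{Lemma}

\noindent{\bf Proof.} Split $\{1,\dots,m\}$ into its residue classes modulo $L$, of sizes $m_1,\dots,m_L\geq0$. Along each class the $D_i$ are martingale differences. By \eqref{rosenthal}, the left-hand side is at most a constant times $\sum_{j=1}^L\big((m_j\alpha)^{1/2}+(m_j\gamma)^{1/r}\big)$. Since $\sum_jm_j=m$, H\"older's inequality gives the result. \hfill$\square$

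\end{document}
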